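\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

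\title{Affine processes with compact state space:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\"uhner and Larsson found necessary conditions for an affine process to have a compact state space, and classified such processes in dimensions one and two. We give a necessary and sufficient description in every dimension. We prove that (i) these processes are exactly the systems of particles that switch type, branch a bounded number of times, and drive a linear differential equation without resonance; (ii) on an arbitrary state space, the bounded affine functions of an affine process evolve autonomously and form such a system; (iii) a non-deterministic affine process with one bounded direction and no autonomous components is an urn process on a discrete simplex. The last result proves a conjecture of Kr\"uhner and Larsson, without its finiteness and irreducibility hypotheses.
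\\[2ex]
\noindent\textbf{Keywords:} Affine processes, Compact state space, Branching processes, Urn models.
\\[2ex]
\noindent\textbf{MSC2020 subject classifications:} 60J25, 60J27, 60J76, 60J80.
\end{abstract}

\section{Introduction}

An affine process is a semimartingale whose drift, diffusion matrix and jump kernel depend affinely on its position. A basic problem is to determine which coefficients can occur on which state spaces. The answer is known for $\R^m_+\times\R^n$ \citep{DFS} and for positive semidefinite matrices \citep{CFMT}. See also \citet{CKMT} for symmetric cones, and \citet{SV} for diffusions on polyhedral and quadratic sets. For general state spaces there are regularity theorems \citep{KST,CT}, but these do not identify the admissible coefficients.

The closest earlier work is that of \citet{KL}, who treat compact state spaces. Their main theorem says that there is no diffusion and that, in suitable coordinates, the process is a pair $(Y,Z)$, where $Y$ is an affine Markov chain with integer coordinates, and $Z$ jumps only together with $Y$, at rates determined by $Y$. These conditions are not sufficient for a compact state space to exist; see Example~\ref{ex:obstructions}. Kr\"uhner and Larsson go on to classify the processes in dimensions one and two. For higher dimensions they conjecture that a finite irreducible affine process without autonomous components must be a specific process on a discrete simplex. To our knowledge, neither the conjecture nor the general classification has been settled since.

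We settle both. The affine processes with compact state space turn out to be particle systems, which we call \emph{cascades}. The types of particles are divided into ordered classes. A particle may change type within its class, or die and leave offspring in later classes. The particles drive a linear differential equation with a damped part and a rotating part, and the rotating part is affected only when a particle dies. Every such system has compact state spaces. Moreover, the structure theorem needs no assumption on the state space at all: it describes the bounded part of any affine process, and shows that the unbounded part cannot feed into it.

Our main tool for the jumps is the notion of a jump counter, which is due to \citet{KL}, and our treatment of cycles of jumps extends their argument for pairs of jumps. The further steps are the autonomy of the bounded part, a sharp bound on the number of counters, and the description of the drift. The use of the generator on polynomials comes from the theory of polynomial processes \citep{CKT}. The models that emerge are of familiar kinds. They are piecewise deterministic Markov processes \citep{Davis}, and their particle parts are multitype branching processes \citep{AN}, or first-order reaction networks \citep{JH,RKK}. Our transform formula is the usual generating function computation for such models. The contribution here is that no other models occur.

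Section~\ref{S:setup} states the main results. Section~\ref{S:diff} reduces them to bounded state spaces and rules out diffusion. Section~\ref{S:jumps} determines the jumps and the drift, and proves the classification. Section~\ref{S:ex} contains the proof of the conjecture and some examples, and the appendix proves a positivity lemma. We write $\N=\{0,1,\ldots\}$, and $e_i$ for the canonical unit vectors. For $y\in\N^m$ and $w\in\C^m$ we set $|y|=\sum_iy_i$ and $w^y=\prod_iw_i^{y_i}$, with $0^0=1$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and the rank of an affine map is that of its linear part. For semimartingale theory we refer to \citet{JS}. Results of \citet{KL} are numbered as in the arXiv version.

\section{Setup and main results}\label{S:setup}

Let $E\subseteq\R^d$, $d\ge1$, be any set whose affine span is $\R^d$. State spaces with a smaller span are covered by identifying that span with a Euclidean space. Let $X$ be an $E$-valued process, c\`adl\`ag in $\R^d$ and adapted to a right-continuous filtration $(\Fcal_t)_{t\ge0}$, and let $(\P_x)_{x\in E}$ be probability measures. We use the definition of \citet{KL}, which does not presuppose the Markov property.

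\begin{definition}
The process $X$ is \emph{affine} with \emph{triplet} $(b,c,F)$ if, under each $\P_x$, it is a semimartingale starting at $x$ with differential characteristics $b(X_{t-})$, $c(X_{t-})$, $F(X_{t-},d\xi)$. Here $b$, $c$, $F$ are affine maps on $\R^d$, with values in vectors, symmetric matrices, and signed Radon measures on $\R^d\setminus\{0\}$, respectively. For $x\in E$, the matrix $c(x)$ is positive semidefinite and $F(x,\cdot)$ is a positive measure that integrates $1\wedge\|\xi\|^2$.
\end{definition}

For an affine map $\Phi$, we call $\Phi(X)$ \emph{autonomous} if its differential characteristics are affine functions of $\Phi(X)$, the same under every $\P_x$. Choosing a preimage of each point then makes $\Phi(X)$ an affine process with state space $\Phi(E)$. If in addition the rank of $\Phi$ lies between $1$ and $d-1$, we call $\Phi(X)$ an \emph{autonomous component}.

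We now introduce the normal form.

\begin{definition}\label{D:cascade}
Let $m,n\in\N$. \emph{Cascade parameters} consist of the following data.
\begin{enumerate}
\item A partition of the set of \emph{types} $\{1,\ldots,m\}$ into \emph{classes} $C_1,\ldots,C_\kappa$, and rates $q_{ij}\ge0$, $i\ne j$, that vanish between different classes and are irreducible on each class.
\item For each $i\in C_a$, a finite compactly supported measure $\nu_i(d\eta,d\zeta)$ on $\N^m\times\R^n$, on whose support $\eta_j=0$ for all $j\in C_1\cup\cdots\cup C_a$. We allow $\nu_i=0$ unless $C_a=\{i\}$.
\item Matrices $A\in\R^{n\times n}$ and $D\in\R^{n\times m}$ of the block form
\[
A=\begin{pmatrix}A_-&0\\0&A_0\end{pmatrix},\qquad D=\begin{pmatrix}D_-\\0\end{pmatrix},
\]
where the eigenvalues of $A_-$ have negative real parts and $A_0$ is skew-symmetric. Either block may be absent.
\end{enumerate}
A \emph{cascade} is an $\N^m\times\R^n$-valued semimartingale $(Y,Z)$, with deterministic initial value, whose differential characteristics at $(y,z)$ are
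\[
\Big((0,Az+Dy),\ 0,\ \sum_{i=1}^my_iF_i\Big),\qquad
F_i=\sum_{j\ne i}q_{ij}\delta_{(e_j-e_i,0)}+\int\delta_{(\eta-e_i,\zeta)}\,\nu_i(d\eta,d\zeta),
\]
where the jumps are not compensated. A set $K\subseteq\N^m\times\R^n$ is \emph{invariant} if, along with each of its points $(y,z)$, it contains the forward orbit under $\dot y=0$, $\dot z=Az+Dy$, as well as $(y,z)+\supp F_i$ for every $i$ with $y_i\ge1$.
\end{definition}

Thus $Y$ counts particles by type. A particle of type $i$ \emph{moves} to type $j$ at rate $q_{ij}$. At rate $\nu_i(d\eta,d\zeta)$ it \emph{dies}, leaves offspring $\eta$, and shifts $Z$ by $\zeta$.

Let $\Bcal$ be the vector space of affine functions $\R^d\to\R$ that are bounded on $E$, and put $d_0=\dim\Bcal-1$. Then $d_0=d$ if and only if $E$ is bounded. Our main result reads as follows.

\begin{theorem}\label{T:main}
Let $X$ be affine, with an arbitrary state space $E$. There exist cascade parameters and an affine map $T\colon\R^d\to\R^m\times\R^n$ such that:
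\begin{enumerate}
\item the components of $T$ are nonconstant and, together with the constants, span $\Bcal$; in particular, $T$ is injective if $E$ is bounded;
\item $T(X)$ is a cascade with these parameters under every $\P_x$;
\item the closure of $T(E)$ is a compact invariant set;
\item $k+n=d_0$ and $m\le2k$, where $k$ is the rank of $(T_1,\ldots,T_m)$.
\end{enumerate}
\end{theorem}

The converse holds with no further condition on the parameters.

\begin{theorem}\label{T:converse}
Fix any cascade parameters.
\begin{enumerate}
\item Every compact subset of $\N^m\times\R^n$ lies in a compact invariant set.
\item From each starting point there exists a cascade. It is unique in law and Markov, and it stays in every invariant set that contains the starting point.
\item For $w\in\C^m$, $v\in\C^n$ and $s,t\ge0$,
\begin{equation}\label{eq:transform}
\E\big[w^{Y_{s+t}}e^{\langle v,Z_{s+t}\rangle}\,\big|\,\Fcal_s\big]=\Psi(t)^{Y_s}e^{\langle v(t),Z_s\rangle},
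\end{equation}
where $v(t)=e^{tA^\top}v$, and $\Psi$ is the unique global solution with $\Psi(0)=w$ of
\begin{equation}\label{eq:Psi}
\dot\Psi_i=\langle v(t),De_i\rangle\Psi_i+\sum_{j\ne i}q_{ij}(\Psi_j-\Psi_i)+\int\big(\Psi^\eta e^{\langle v(t),\zeta\rangle}-\Psi_i\big)\nu_i(d\eta,d\zeta).
\end{equation}
\end{enumerate}
\end{theorem}

Combining the two theorems gives the classification.

\begin{corollary}
A compact set $E\subseteq\R^d$ with affine span $\R^d$ carries an affine process with triplet $(b,c,F)$ if and only if some injective affine map transforms $(b,c,F)$ into the triplet of a cascade, and $E$ into one of its invariant sets. The process is then Markov, and its law is determined by the triplet and the starting point.
\end{corollary}

\begin{remark}
For compact $E$, keep $Z$ and $k$ components of $Y$ with independent linear parts. This gives an invertible change of coordinates with the properties in \citet[Theorem~2.3]{KL}. It is by retaining all $m$ components that one sees the particle system. For unbounded $E$, Theorem~\ref{T:main} shows for instance that a bounded coordinate of a continuous affine process is deterministic. It also shows that the switching rates of a finite-valued regime coordinate cannot depend on the unbounded factors of an affine model.
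\end{remark}

An \emph{urn process} records the occupation numbers of $N\ge1$ balls that move independently between urns $0,\ldots,l$, where $l\ge1$, with common rates $q_{ij}\ge0$. Its state space is
\[
\Delta^l_N=\{y\in\N^{l+1}\colon|y|=N\},
\]
and its jump kernel is $\sum_{i\ne j}y_iq_{ij}\delta_{e_j-e_i}$. Two affine processes are \emph{isomorphic} if an affine bijection between the spans of their state spaces matches the state spaces and the laws. The state space is \emph{irreducible} if each state is reached from each other state with positive probability.

\begin{theorem}\label{T:urn}
Let $X$ be affine.
\begin{enumerate}
\item\label{T:urn:1} If $E$ is finite and irreducible, then $X$ is isomorphic to a tuple of independent urn processes with irreducible rates. Its state space is then $\Delta^{l_1}_{N_1}\times\cdots\times\Delta^{l_\kappa}_{N_\kappa}$, where $l_1+\cdots+l_\kappa=d$.
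\item\label{T:urn:2} Suppose that $E$ lies between two parallel hyperplanes and that $X$ has no autonomous components. Then either $X$ is isomorphic to an urn process on $\Delta^d_N$ for some $N$, or $d\le2$ and $X$ solves a linear ordinary differential equation.
\end{enumerate}
\end{theorem}

Conjecture~5.8 of \citet{KL} asserts the first alternative of \ref{T:urn:2} when $d\ge2$, $E$ is finite and irreducible, and there are no autonomous components. Their simplex process is an urn process with the count of urn $0$ omitted. A continuous process on a finite set is constant, so the second alternative is excluded under their hypotheses, and the conjecture follows. Proposition~\ref{P:prime} determines which irreducible urn processes actually have no autonomous components.

\section{Autonomy and diffusion}\label{S:diff}

Let $X$ be affine. Fix affinely independent points $x_0,\ldots,x_d\in E$ and put $\mu=\sum_jF(x_j,\cdot)$. Choose nonnegative Borel densities $dF(x_j,\cdot)/d\mu$ that sum to one everywhere. For $\xi\ne0$, let $\rho_\xi$ be the affine function whose value at $x_j$ is the $j$th density at $\xi$. Then $\rho_\xi\not\equiv0$ and
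\begin{equation}\label{eq:rho}
F(x,d\xi)=\rho_\xi(x)\,\mu(d\xi),\qquad x\in\R^d.
\end{equation}
For $r>0$, let $b_r$ be the drift for the truncation function $\xi\one_{\{\|\xi\|\le r\}}$. The generator with the large jumps removed is
\begin{align*}
G_rp(x)&=\langle b_r(x),\nabla p(x)\rangle+\tfrac12\tr\big(c(x)\nabla^2p(x)\big)\\
&\quad+\int_{\|\xi\|\le r}\big(p(x+\xi)-p(x)-\langle\xi,\nabla p(x)\rangle\big)F(x,d\xi).
\end{align*}
It maps polynomials to polynomials without raising the degree, so $e^{tG_r}p$ is defined for every polynomial $p$. Lemma~\ref{L:pos} in the appendix shows that
\begin{equation}\label{eq:pos}
p\ge0\text{ on }E\quad\Longrightarrow\quad e^{tG_r}p\ge0\text{ on }E\text{ for all }t\ge0.
\end{equation}
Both results of this section are derived from \eqref{eq:pos}.

\begin{proposition}\label{P:autonomy}
Let $\pi\colon\R^d\to\R^{d_0}$ be a linear map whose components, together with the constant $1$, form a basis of $\Bcal$. Then $\pi(X)$ is autonomous.
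\end{proposition}

\begin{proof}
Since $G_r1=0$, property \eqref{eq:pos} gives $\sup_E|e^{tG_r}p|\le\sup_E|p|$. The finite-dimensional space of polynomials of degree at most two that are bounded on $E$ is therefore invariant under $e^{tG_r}$, and hence under $G_r$. If $f=\langle u,\cdot\rangle$ is a component of $\pi$, it follows that
\[
G_rf=\langle u,b_r\rangle\qquad\text{and}\qquad G_r(f^2)-2fG_rf=\langle u,cu\rangle+\int_{\|\xi\|\le r}f(\xi)^2F(\cdot,d\xi)
\]
are bounded on $E$. The last two terms are nonnegative on $E$, so each of them is bounded. Since $c$ is positive semidefinite on $E$, we conclude that $\Bcal$ contains all entries of $\pi b_r$ and $\pi c\pi^\top$, as well as $\int_{\|\xi\|\le r}\|\pi\xi\|^2F(\cdot,d\xi)$, for every $r$.

Let $g\in L^1(\mu)$ vanish on $\ker\pi$, and put $g_r(\xi)=g(\xi)\one_{\{\|\xi\|\le r,\ |g(\xi)|\le r\|\pi\xi\|^2\}}$. By the above, $\int g_r(\xi)F(\cdot,d\xi)\in\Bcal$. Being finite-dimensional, $\Bcal$ is closed under pointwise limits. Letting $r\to\infty$, dominated convergence yields
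\begin{equation}\label{eq:gF}
\int g(\xi)F(\cdot,d\xi)\in\Bcal.
\end{equation}
With truncation at radius one, the drift of $\pi(X)$ is given by
\[
\pi b_1+\int\pi\xi\,\big(\one_{\{\|\pi\xi\|\le1\}}-\one_{\{\|\xi\|\le1\}}\big)F(\cdot,d\xi).
\]
Its diffusion matrix is $\pi c\pi^\top$, and its jump kernel gives mass $F(\cdot,\pi^{-1}\Gamma)$ to a Borel set $\Gamma$ bounded away from zero. The integrands involved are bounded, and vanish on $\ker\pi$ and near the origin. By \eqref{eq:gF} all these functions have entries in $\Bcal$, so they are affine functions of $\pi(x)$.
\end{proof}

The set $\pi(E)$ is bounded, but it need not be closed even if $E$ is. We therefore need the next result for bounded state spaces. For compact ones it is Theorem~3.1 of \citet{KL}. As in their proof, we first show that there is no diffusion normal to the boundary of the convex hull. We then conclude by the divergence theorem.

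\begin{proposition}\label{P:c=0}
If $E$ is bounded, then $c=0$.
\end{proposition}

\begin{proof}
Let $K$ be the closure of $E$. By continuity, $c(x)$ is positive semidefinite and $F(x,\cdot)\ge0$ for $x\in K$. Let $\bar x$ maximize $\langle u,\cdot\rangle$ over $K$, and scale $u$ so that $f=\langle u,\bar x-\cdot\rangle$ maps $K$ into $[0,1]$. For even $j\ge2$, the polynomial $p=1-(1-f)^j$ is concave, nonnegative on $K$, and zero at $\bar x$. By \eqref{eq:pos} and continuity, $e^{tG_1}p(\bar x)\ge0$ for all $t\ge0$. Concavity makes the jump term of $G_1p(\bar x)$ nonpositive, so
\[
0\le G_1p(\bar x)\le-j\langle u,b_1(\bar x)\rangle-\tfrac12j(j-1)\langle u,c(\bar x)u\rangle.
\]
Letting $j\to\infty$ gives $c(\bar x)u=0$.

The convex hull $Q$ of $K$ is compact with nonempty interior. A boundary point $x$ of $Q$ with outer normal $u$ is a convex combination of maximizers of $\langle u,\cdot\rangle$ over $K$, so $c(x)u=0$. For fixed $v\in\R^d$, the affine vector field $\theta(x)=c(x)v$ is thus tangent to $\partial Q$. Its divergence is constant, and integrates to zero over $Q$ by the divergence theorem. Hence $\dive\theta=0$, and a second application gives
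\[
0=\int_Q\dive\big(\langle v,x\rangle\theta(x)\big)\,dx=\int_Q\langle v,c(x)v\rangle\,dx.
\]
The last integrand is affine and nonnegative on $Q$, so it vanishes identically.
\end{proof}

\section{Jumps and drift}\label{S:jumps}

In Lemmas~\ref{L:counters}--\ref{L:resonance}, $X$ is affine with bounded state space $E$, and $K$ is the closure of $E$. The first lemma produces the normalized jump counters. For compact $E$ it is essentially contained in \citet[Lemma~4.2 and Proposition~4.5]{KL}. We obtain the counters from \eqref{eq:rho}, and then follow their arguments.

\begin{lemma}\label{L:counters}
There are at most countably many affine functions $\psi_i$, $i\in I$, with linear parts $\ell_i$, and nonzero finite measures $\mu_i$ with compact supports $S_i$, such that $F(x,\cdot)=\sum_i\psi_i(x)\mu_i$ for $x\in E$, and:
\begin{enumerate}
\item\label{L:counters:1} $\psi_i(K)\subseteq\N$, and $K_i=\{x\in K\colon\psi_i(x)\ge1\}$ is nonempty;
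\item\label{L:counters:2} $K_i+S_i\subseteq K$;
\item\label{L:counters:3} every $\xi\in S_i$ satisfies $\ell_i(\xi)=-1$, and $\ell_j(\xi)\in\N$ for $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\ge0$ be continuous with compact support disjoint from $K$. The function $\bar g(x)=\int g(x+\xi)F(x,d\xi)$ is nonnegative and continuous on $K$, by \eqref{eq:rho} and dominated convergence. Since $X$ never jumps out of $K$, the compensation formula gives $\E_x\int_0^1\bar g(X_s)ds=0$. By right-continuity, $\bar g(x)=0$ for $x\in E$. Hence $F(x,\cdot)$ is concentrated on $K-x$ for every $x\in E$.

Apply this, and the positivity of $F(x,\cdot)$, to the points of a countable dense subset of $E$. Since $\rho_\xi$ is continuous and $K$ is closed, we obtain a Borel set $S\subseteq\R^d\setminus\{0\}$ of full $\mu$-measure such that, for all $\xi\in S$ and $x\in K$,
\begin{equation}\label{eq:step}
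\rho_\xi(x)\ge0,\qquad\text{and}\qquad x+\xi\in K\ \text{ if }\ \rho_\xi(x)>0.
\end{equation}

Fix $\xi\in S$. Since $K$ is bounded, iterating \eqref{eq:step} gives for each $x\in K$ some $j\in\N$ with $x+j\xi\in K$ and $\rho_\xi(x+j\xi)=0$. As $\rho_\xi$ is positive somewhere on $K$, the number $a_\xi=\rho_\xi(0)-\rho_\xi(\xi)$ is positive. Put $\psi_\xi=\rho_\xi/a_\xi$, and let $\ell_\xi$ be its linear part. Then $\ell_\xi(\xi)=-1$ and $\psi_\xi(x)=j\in\N$. The affine map $x\mapsto x+\psi_\xi(x)\xi$ sends $\R^d$ onto the hyperplane $\{\psi_\xi=0\}$, and $K$ into itself. Thus $K\cap\{\psi_\xi=0\}$ affinely spans that hyperplane.

Let $\xi,\xi'\in S$. Since $\xi'\in K-K$, we have $\ell_\xi(\xi')\in\Z$. Suppose that $\ell_\xi(\xi')<0$. Then $x+\xi'\notin K$ for $x\in K\cap\{\psi_\xi=0\}$, so $\psi_{\xi'}$ vanishes on this set by \eqref{eq:step}. Hence $\psi_{\xi'}=a\psi_\xi$ with $a>0$. Both $\ell_{\xi'}(\xi)=-a$ and $\ell_\xi(\xi')=-1/a$ are integers, so $\psi_{\xi'}=\psi_\xi$.

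Each $\psi_\xi$ is determined by its integer values at $x_0,\ldots,x_d$, so only countably many distinct functions $\psi_i$ occur. Put $\mu_i(d\xi)=a_\xi\one_{\{\xi\in S,\ \psi_\xi=\psi_i\}}\mu(d\xi)$, and discard the indices with $\mu_i=0$. This gives the representation of $F$ and \ref{L:counters:1}. Properties \ref{L:counters:2} and \ref{L:counters:3} are closed conditions on $\xi$ that hold $\mu_i$-almost everywhere, so they hold on $S_i$. In particular, $S_i\subseteq(K-K)\setminus\{0\}$. Finally, $\mu_i$ is finite because $\mu_i\le F(x,\cdot)$ for any $x\in E$ with $\psi_i(x)\ge1$.
\end{proof}

Write $\psi=(\psi_i)_{i\in I}$ and $\ell=(\ell_i)_{i\in I}$, and let $k\le d$ be the rank of $\ell$. For $i\ne j$ put
\[
S_{ij}=\{\xi\in S_i\colon\ell_j(\xi)\ge1\},
\]
and draw an arrow $i\to j$ if $S_{ij}\ne\emptyset$. In that case $\mu_i(S_{ij})>0$, because $S_{ij}$ is relatively open in $S_i$. Lemma~\ref{L:counters} gives
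\begin{equation}\label{eq:KiKj}
K_i+S_{ij}\subseteq K_j.
\end{equation}

\begin{lemma}\label{L:cycle}
Let $i_1\to\cdots\to i_p\to i_{p+1}=i_1$ be a closed walk, and let $\xi_s\in S_{i_si_{s+1}}$ for $s=1,\ldots,p$. Then $\xi_1+\cdots+\xi_p=0$, and $\ell(\xi_s)=e_{i_{s+1}}-e_{i_s}$ for every $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:KiKj}, translation by $\sum_s\xi_s$ maps the nonempty bounded set $K_{i_1}$ into itself. Hence $\sum_s\xi_s=0$. The vectors $\ell(\xi_s)-e_{i_{s+1}}+e_{i_s}$ have nonnegative entries and sum to zero, so they all vanish.
\end{proof}

Call the strongly connected components of the graph \emph{classes}. An arrow $i\to j$ within a class is part of a closed walk. By Lemma~\ref{L:cycle}, $S_{ij}$ then consists of a single vector $\xi_{ij}$, which we call a \emph{move}. Using also \eqref{eq:KiKj} along the rest of the walk, we get
\begin{equation}\label{eq:move}
\ell(\xi_{ij})=e_j-e_i,\qquad K_j=K_i+\xi_{ij}.
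\end{equation}
Let $U$ be the linear span of all moves, and let $W=\ker\ell$.

\begin{lemma}\label{L:finite}
We have $|I|\le2k$ and $U\cap W=\{0\}$.
\end{lemma}

\begin{proof}
In each class $C$ choose a base point $o$. For $j\in C$, let $v_j$ be the sum of the moves along a walk from $o$ to $j$. By Lemma~\ref{L:cycle} this does not depend on the walk. Thus $v_o=0$, $\xi_{ij}=v_j-v_i$, and $\ell(v_j)=e_j-e_o$. If $|C|\ge2$, attach to $C$ the vectors $v_j$, $j\ne o$. If $C=\{i\}$, attach to it one element of $S_i$.

We claim that the images under $\ell$ of all attached vectors are linearly independent. Given a finite nontrivial relation, consider the classes that contribute a nonzero coefficient. One of them, say $C$, cannot be reached from any of the others. The images attached to the others vanish in the coordinates indexed by $C$. The images attached to $C$ restrict in these coordinates to $e_j-e_o$, $j\ne o$, or to $-e_i$, and these are linearly independent. This is a contradiction.

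Each class $C$ carries at least $|C|/2$ vectors, so $|I|\le2k$. Since the $v_j$ span $U$, the claim also shows that $\ell$ is injective on $U$.
\end{proof}

From now on $I=\{1,\ldots,m\}$. We number the classes $C_1,\ldots,C_\kappa$ so that arrows between distinct classes go from lower to higher index. The jump sizes are bounded away from zero, so we may take $b=b_r$ with $r$ smaller than all of them. Write $b(x)=Bx+\beta$, and let $\varphi_t$ be the flow of $b$.

\begin{lemma}\label{L:flow}
For $t\ge0$, the map $\varphi_t$ sends $K$ and each $K_i$ into itself. Moreover, $b$ takes values in $W$ and has a zero, and $\sup_{t\ge0}\|e^{tB}\|<\infty$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:c=0} we have $G_rp=\langle b,\nabla p\rangle$, so $e^{tG_r}p=p\circ\varphi_t$. For $x'\notin K$, the polynomial $p=\|\cdot-x'\|^2-\varepsilon$ is nonnegative on $E$ for small $\varepsilon>0$. By \eqref{eq:pos}, $x'\notin\varphi_t(K)$. Thus $\varphi_t(K)\subseteq K$.

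For $x\in K$, the function $t\mapsto\psi_i(\varphi_t(x))$ is continuous and integer-valued, hence constant. This gives $\varphi_t(K_i)\subseteq K_i$. It also gives $\ell\circ b=0$ on $K$, and therefore on $\R^d$. The value of $b$ at $t^{-1}\int_0^t\varphi_s(x)ds$ is $(\varphi_t(x)-x)/t$, so every limit point of these bounded averages as $t\to\infty$ is a zero of $b$. Finally, $e^{tB}$ maps the bounded set $K-K$ into itself, and this set spans $\R^d$.
\end{proof}

After a translation we may assume that $b(x)=Bx$. Since $e^{tB}$ is bounded, the eigenvalues of $B$ have nonpositive real parts, and those on the imaginary axis are semisimple. Hence $\R^d=V_-\oplus V_0$ with $B$-invariant summands, where the eigenvalues on $V_-$ have negative real parts, and $B$ is skew-symmetric on $V_0$ for a suitable inner product. We use this inner product on $V_0$. Let $P$ be the projection onto $V_0$ along $V_-$; it commutes with $B$. The next lemma says that moves do not change the forcing of the undamped part.

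\begin{lemma}\label{L:resonance}
We have $BP\xi=0$ for all $\xi\in U$.
\end{lemma}

\begin{proof}
We use the classical circumcenter argument. The nonempty compact set $PK_i$ lies in a unique closed ball of minimal radius in $V_0$. Let $z_i$ be its center. The isometric image $e^{tB}PK_i$ has a minimal ball of the same radius, centered at $e^{tB}z_i$. By Lemma~\ref{L:flow} this image lies in $PK_i$, and hence in the ball around $z_i$. Uniqueness gives $e^{tB}z_i=z_i$ for all $t\ge0$, so $Bz_i=0$. For a move, \eqref{eq:move} gives $P\xi_{ij}=z_j-z_i$, and the lemma follows.
\end{proof}

We can now assemble the normal form.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that $E$ is bounded. The range of $B$ lies in $W$, so $V_-\subseteq W$, and $W=V_-\oplus(W\cap V_0)$ with $B$-invariant summands. Identify $W$ with $\R^n$, $n=d-k$, using a basis of $V_-$ followed by an orthonormal basis of $W\cap V_0$. Then $A=B|_W$ has the form required in Definition~\ref{D:cascade}.

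Let $H=\ker(BP)=V_-\oplus\ker B$. Skew-symmetry gives $V_0=\ker B\oplus BV_0$, so $H+W=\R^d$. By Lemmas~\ref{L:finite} and~\ref{L:resonance}, $U\cap W=\{0\}$ and $U\subseteq H$. We can therefore choose a complement $U'$ of $W$ in $\R^d$ with $U\subseteq U'\subseteq H$. Let $\Pi$ be the projection onto $W$ along $U'$. The map $x\mapsto B(x-\Pi x)$ vanishes on $\ker\ell$ and takes values in $BH=V_-$. Hence it equals $D\ell$ for some linear map $D\colon\R^m\to V_-$. Define
\[
T(x)=\big(\psi(x),\ \Pi x-A_-^{-1}D\psi(0)\big).
\]
The linear part $(\ell,\Pi)$ is injective and has no zero component. This gives (i), and (iv) follows from Lemma~\ref{L:finite}.

For $(y,z)=T(x)$ we have $Az+Dy=B\Pi x+D\ell(x)=Bx$. The drift of $T(X)$ is therefore $(\ell(Bx),\Pi Bx)=(0,Az+Dy)$. By \eqref{eq:move} and $U\subseteq U'$, a move $\xi_{ij}$ is transformed into $(e_j-e_i,0)$. Put $q_{ij}=\mu_i(\{\xi_{ij}\})>0$ for arrows within a class, and $q_{ij}=0$ otherwise. Let $\nu_i$ be the image of the remaining part of $\mu_i$ under $\xi\mapsto(\ell(\xi)+e_i,\Pi\xi)$. If $\xi\in S_i$ is not a move, then $\ell(\xi)+e_i$ lies in $\N^m$ and vanishes on the class of $i$. It vanishes on earlier classes by our numbering. A singleton class has no moves, so there $\nu_i\ne0$. We have thus found cascade parameters, and $F_i$ is the image of $\mu_i$ under $(\ell,\Pi)$. Together with $c=0$, this proves (ii). Lemmas~\ref{L:counters} and~\ref{L:flow} show that $T(K)$ is invariant, which is (iii).

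Now let $E$ be arbitrary. If $d_0=0$, take $m=n=0$. Otherwise, Proposition~\ref{P:autonomy} makes $\pi(X)$ an affine process whose state space $\pi(E)$ is bounded and affinely spans $\R^{d_0}$. Let $T'$ be the map just constructed for this process, and put $T=T'\circ\pi$. Since $\pi(X)$ has the same triplet under every $\P_x$, the map $T$ satisfies (i)--(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Choose an integer $M\ge1$ such that $|\eta|\le M-1$ on the support of every $\nu_i$, and put
\begin{equation}\label{eq:h}
h(y)=\sum_{a=1}^\kappa M^{\kappa-a}\sum_{i\in C_a}y_i.
\end{equation}
Moves preserve $h$. A death in $C_\kappa$ lowers $h$ by one, and a death in $C_a$ with $a<\kappa$ lowers it by at least $M^{\kappa-a}-(M-1)M^{\kappa-a-1}\ge1$.

Consider a path from $(y,z)$ that consists of finitely many flow segments and jumps, where each jump lies in $\supp F_i$ for a type $i$ present at that moment. Along the path we have $|y_t|\le h(y)$, and there are at most $h(y)$ deaths. If they occur at times $s_j$ with shifts $\zeta_j$, then
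\[
z_t=e^{tA}z+\int_0^te^{(t-s)A}Dy_s\,ds+\sum_{s_j\le t}e^{(t-s_j)A}\zeta_j.
\]
The block form of $A$ and $D$ gives $\sup_{t\ge0}\|e^{tA}\|<\infty$ and $\int_0^\infty\|e^{tA}D\|dt<\infty$. Hence $\|z_t\|\le\gamma(\|z\|+h(y))$, where $\gamma$ depends only on the parameters. The set reached by such paths from a compact set is therefore bounded, and it is invariant by construction. Its closure is also invariant, because the flow is continuous and $y$ is discrete. This proves (i).

To construct a cascade, follow the flow and jump according to the kernel $\sum_iy_iF_i$. The total jump rate stays bounded, so there is no explosion. Conversely, any cascade almost surely has paths of the above kind on bounded time intervals, since it has no diffusion and its jumps have norm at least one. It is therefore bounded, and does not leave invariant sets.

For $i\in C_a$, the monomial $\Psi^\eta$ in \eqref{eq:Psi} involves only later classes. Taken in the order $a=\kappa,\ldots,1$, the equations for $(\Psi_i)_{i\in C_a}$ are thus inhomogeneous linear systems with continuous coefficients. They have unique global solutions. Put $f(t,y,z)=\Psi(t)^ye^{\langle v(t),z\rangle}$. The product rule and \eqref{eq:Psi} give
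\[
\partial_tf=\langle Az+Dy,\nabla_zf\rangle+\sum_{i\colon y_i\ge1}y_i\int\big(f(t,(y,z)+\xi)-f(t,y,z)\big)F_i(d\xi).
\]
Hence $f(t-s,Y_s,Z_s)$, $0\le s\le t$, is a bounded local martingale, which proves \eqref{eq:transform}. Taking $|w_i|=1$ and $v$ purely imaginary, we see that the conditional law of $(Y_{s+t},Z_{s+t})$ given $\Fcal_s$ depends only on the parameters, $t$, and $(Y_s,Z_s)$. This yields the Markov property and uniqueness in law.
\end{proof}

\section{Examples and further classification}\label{S:ex}

\paragraph{Urn processes.} We first deduce Theorem~\ref{T:urn} from the normal form.

\begin{proof}[Proof of Theorem~\ref{T:urn}]
Let $(Y,Z)=T(X)$ be as in Theorem~\ref{T:main}.

\ref{T:urn:1} Here $T$ is injective and $T(E)$ is a finite invariant set. The function $h$ in \eqref{eq:h} never increases along paths, so by irreducibility it is constant on $T(E)$. Every type is present at some state, since the components of $T$ are nonconstant. As a death would lower $h$, invariance forces $\nu_i=0$ for all $i$. In particular, each class has at least two types.

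The flow fixes every point of the finite set $T(E)$. Thus $Z$ and the numbers $N_a$ of particles in the classes $C_a$ are constant in time, and by irreducibility they are constant on $E$. It follows that $n=0$, that $N_a\ge1$, and that $T(E)\subseteq\prod_a\Delta_{N_a}^{|C_a|-1}$. The moves connect all points of this product, so invariance gives equality. Comparing dimensions yields $\sum_a(|C_a|-1)=d$. Independent urn processes on the classes, with rates $q_{ij}$, form a cascade with the same parameters as $Y$. Uniqueness in law completes the proof.

\ref{T:urn:2} By assumption $d_0\ge1$. Since there are no autonomous components, Proposition~\ref{P:autonomy} gives $d_0=d$, so $T$ is injective. If $m=0$, then $\dot Z=AZ$ in $\R^d$. The matrix $A^\top$ has a real invariant subspace of dimension one or two, and the corresponding linear functions of $Z$ are autonomous. Hence $d\le2$.

Let $m\ge1$ and $\Phi=(T_i)_{i\in C_1}$. No particle is ever born into $C_1$, so $\Phi(X)$ is autonomous: its particles move at rates $q_{ij}$ and disappear at rates $\nu_i(\N^m\times\R^n)$. Since $\Phi$ is nonconstant, it has rank $d$ and is injective. The set $\Phi(E)\subseteq\N^{C_1}$ is bounded, so $E$ is finite and $T(E)$ is invariant. Let $N\ge1$ be the maximum over $E$ of $\sigma=\sum_{i\in C_1}T_i$.

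\emph{Case 1: $\nu_i\ne0$ for some $i\in C_1$.} Particles can be moved to any type in $C_1$, and can be removed from type $i$. Invariance gives $\Phi(E)=\{y\in\N^{C_1}\colon|y|\le N\}$, and so $|C_1|=d$. Then $(N-\sigma(X),\Phi(X))$ is an urn process on $\Delta^d_N$ in which urn $0$ is absorbing.

\emph{Case 2: $\nu_i=0$ for all $i\in C_1$.} Then $|C_1|\ge2$, and $\sigma(X)$ is constant in time, hence autonomous. The function $\sigma$ is not injective, since moves leave it unchanged. It must therefore be constant. Invariance gives $\Phi(E)=\Delta_N^{|C_1|-1}$, so $|C_1|=d+1$ and $\Phi(X)$ is an urn process on $\Delta^d_N$.
\end{proof}

An urn process can have autonomous components even if all its rates are positive. For example, if the rates are all equal, then the count of each urn is autonomous. The assertion to the contrary in \citet[Example~5.7]{KL} thus needs a condition on the rates, which we now identify.

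\begin{proposition}\label{P:prime}
An urn process $X$ on $\Delta^d_N$ with irreducible rates $(q_{ij})$ has an autonomous component if and only if at least one of the following holds:
\begin{enumerate}
\item the urns can be partitioned into at least $2$ and at most $d$ blocks such that, for distinct blocks $J,J'$, the sum $\sum_{j\in J'}q_{ij}$ is the same for all $i\in J$;
\item up to a relabeling of its states, the chain with rates $(q_{ij})$ is itself an urn process with at least two balls.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (i), the numbers of balls in the blocks form an autonomous component. Under (ii), let $g\colon\{0,\ldots,d\}\to\Delta^l_M$ be the relabeling. Then $l<d$ because $M\ge2$, and $\sum_iX_ig(i)$ is an urn process on $\Delta^l_{NM}$. It is therefore an autonomous component.

Conversely, an autonomous component has a finite irreducible state space. By Theorem~\ref{T:urn}\ref{T:urn:1}, some affine image $X'$ of $X$ is an urn process on $\Delta^l_{N'}$, with $1\le l<d$ and irreducible rates $q'$. Since $|X|=N$, we can write $X'=\sum_iX_ig(i)$, where $Ng(i)\in\Delta^l_{N'}$. Each coordinate of $g$ has minimum zero, because each coordinate of $X'$ takes the value zero. Also, $g(j)-g(i)$ is an integer vector whenever $q_{ij}>0$. By irreducibility $g$ is integer-valued, so it maps into $\Delta^l_M$ with $M=N'/N$. Comparing jump kernels at the state $Ne_i$ gives
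\[
\sum_{j\colon g(j)\ne g(i)}q_{ij}\,\delta_{g(j)-g(i)}=\sum_{a\ne a'}g(i)_a\,q'_{aa'}\,\delta_{e_{a'}-e_a}.
\]
Thus $g$ maps the motion of one ball to the urn process with $M$ balls and rates $q'$. The latter is irreducible, so $g$ is onto $\Delta^l_M$. If $g$ is not injective, its fibers satisfy (i). If it is injective, then $l<d$ forces $M\ge2$, and (ii) holds.
\end{proof}

Condition (i) imposes a nontrivial linear relation on the rates, and (ii) forces some rate to vanish. For generic positive rates there is thus no autonomous component.

\paragraph{Examples.} The bound $m\le2k$ in Theorem~\ref{T:main} is attained by $d$ independent urn processes, each with two urns and positive rates. There are then $2d$ jump sizes with pairwise non-proportional intensities, so $2d$ types are needed. The next example uses all the ingredients of the normal form.

\begin{example}
Let $C_1=\{1\}$, $C_2=\{2,3\}$ and $q_{23}=q_{32}=1$. Let $\nu_2=\nu_3=0$ and $\nu_1=\delta_{2e_2}\otimes\lambda$, where $\lambda$ is the uniform distribution on the unit ball of $\R^3$. Between jumps, let
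\[
\dot z_1=-z_1+y_3,\qquad\dot z_2=-z_3,\qquad\dot z_3=z_2.
\]
A particle of type $1$ splits into two and gives $Z$ a random shift. The offspring switch between types $2$ and $3$ forever, and drive the first coordinate of $Z$. The quantity $2y_1+y_2+y_3$ is conserved. Fixing it at an integer $N\ge2$, Theorem~\ref{T:converse} yields a five-dimensional affine process with compact state space, for which $m=3$ and $k=2$.
\end{example}

The last example shows two obstructions that are not detected by the earlier structure theory.

\begin{example}\label{ex:obstructions}
Consider first the pure jump process on $\N^3$ with
\[
F(x,\cdot)=x_1\delta_{2e_2-e_1}+x_2\delta_{e_3-e_2}+x_3\delta_{e_1-e_3}.
\]
Consider next the process $(Y,Z)$ on $\{0,1\}\times\C\subseteq\R^3$, where $Y$ switches at unit rate and $dZ_t=(\mathrm iZ_t+Y_t)dt$. Both satisfy the conclusions of Theorem~2.3 in \citet{KL}, as well as the pairwise relations between jumps in their Proposition~4.5. In both, every orbit of the drift is bounded.

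Yet neither triplet admits a bounded state space that affinely spans $\R^3$. In the first case the counters would be $x_1,x_2,x_3$, and the three jumps would form a cycle with sum $e_2\ne0$, contrary to Lemma~\ref{L:cycle}. In the second case the counters would be $y$ and $1-y$, and $\xi=(1,0)$ would be a move. Here $B$ has eigenvalues $0,\pm\mathrm i$, so $P$ is the identity, while $B\xi=(0,1)\ne0$. This contradicts Lemma~\ref{L:resonance}.
\end{example}

\appendix

\section{Preservation of nonnegative polynomials}

The following lemma combines the standard device of suppressing large jumps by a change of measure with the moment formula for polynomial processes; compare \citet{CKT}. We give the proof because we assume neither the Markov property nor any moments of the large jumps.

\begin{lemma}\label{L:pos}
Let $X$ be affine and $r>0$. If a polynomial $p$ is nonnegative on $E$, then so is $e^{tG_r}p$ for every $t\ge0$.
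\end{lemma}

\begin{proof}
Fix $x\in E$ and $t\ge0$, and work under $\P_x$. Let $J$ count the jumps of $X$ with norm greater than $r$. Its intensity is $\lambda(X)$, where $\lambda=F(\cdot,\{\|\xi\|>r\})$ is affine. The process
\[
L_s=\one_{\{J_s=0\}}\exp\Big(\int_0^s\lambda(X_u)du\Big)
\]
satisfies $dL_s=-L_{s-}(dJ_s-\lambda(X_s)ds)$, so it is a nonnegative local martingale. For smooth $g$, It\^o's formula gives
\[
g(s,X_s)=g(0,x)+M_s+\int_0^s(\partial_u+G_r)g(u,X_u)du+\sum_{u\le s}\Delta g(u,X_u)\Delta J_u,
\]
where $M$ is a local martingale. We integrate by parts with $L$. The contribution of the last sum is cancelled by $[L,g(\cdot,X)]_s=-\sum_{u\le s}L_{u-}\Delta g(u,X_u)\Delta J_u$. Hence
\begin{equation}\label{eq:locmart}
L_sg(s,X_s)-\int_0^sL_u(\partial_u+G_r)g(u,X_u)du
\end{equation}
is a local martingale.

For $R>\|x\|$ let $\tau=\inf\{s\colon\|X_s\|>R\}$ and $\theta=t\wedge\tau$. On $[0,\theta]$ the process $L$ is bounded by a constant, and $\|X\|\le R+r$ wherever $L\ne0$. So \eqref{eq:locmart}, stopped at $\theta$, is a bounded martingale.

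Let $V(y)=(1+\|y\|^2)^j$, where $j\ge\max\{1,\deg p\}$ is an integer. The polynomial $G_rV$ has degree at most $2j$, so $G_rV\le\gamma V$ on $\R^d$ for some $\gamma\ge0$. The choice $g(s,y)=e^{-\gamma s}V(y)$ yields
\[
\E_x[L_\theta V(X_\theta)]\le e^{\gamma t}V(x).
\]
Now choose $g(s,\cdot)=e^{(t-s)G_r}p$, for which the integral in \eqref{eq:locmart} vanishes. There is a constant $\gamma'$, independent of $R$, with $|g(s,\cdot)|\le\gamma'V^{1/2}$ for $s\in[0,t]$. On $\{\tau>t\}$ we have $g(\theta,X_\theta)=p(X_t)\ge0$. On $\{\tau\le t\}$ we have $V(X_\theta)^{1/2}\ge R$. Therefore
\[
e^{tG_r}p(x)=\E_x[L_\theta g(\theta,X_\theta)]\ge-\frac{\gamma'}R\,\E_x[L_\theta V(X_\theta)]\ge-\frac{\gamma'}R\,e^{\gamma t}V(x).
\]
Letting $R\to\infty$ proves the lemma.
\end{proof}

\end{document}
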